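\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathrm N}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{Cores}

\begin{document}
\title{Strong approximation in families with three non-split fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety over a number field $k$, fibred over the affine line in homogeneous spaces of simply connected groups. Colliot-Th\'el\`ene and Harari proved strong approximation with Brauer--Manin obstruction off a place $v_0$ when all fibres are split, the fibration has a section over $k_{v_0}$, and the Brauer group of $X$ is constant on $X(k_{v_0})$. We allow non-split fibres over a locus of degree three, each split by a quadratic extension of its own residue field. We replace the two hypotheses at $v_0$ by an unboundedness condition. When the groups are isotropic at $v_0$, this determines the closure of $X(k)$ outside the rational fibres. The results are unconditional.
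\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a variety over a number field $k$ and let $v_0$ be a place of $k$. The problem of strong approximation off $v_0$ is to describe the closure of $X(k)$ in the space $X(\A_k^{v_0})$ of adelic points away from $v_0$. This closure decides which integral models of $X$ have integral points satisfying given congruences.

For simply connected semisimple groups the problem was solved by Kneser and Platonov. For their homogeneous spaces with connected stabilisers, Colliot-Th\'el\`ene and Xu \cite{CTX} expressed the answer through the Brauer--Manin obstruction. They then treated certain families of affine quadrics \cite{CTX2}.

Colliot-Th\'el\`ene and Harari \cite[Thm.~A]{CTH} proved a general theorem on families $f:X\to\mathbb A^1_k$ of homogeneous spaces. Besides isotropy of the groups at $v_0$, they assume that every fibre is split, that $f$ has a rational section over $k_{v_0}$, and that each element of $\Br X$ is constant on $X(k_{v_0})$. They single out non-split fibres as an essential difficulty.

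We weaken the first of these three hypotheses and remove the other two. Suppose that the generic fibre of $f$ is a homogeneous space of a semisimple $k(t)$-group $G$. Denote by $X(\A_k^{v_0})^\infty$ the set of $x\in X(\A_k^{v_0})$ with the following property: there are points $x_{v_0}\in X(k_{v_0})$, with $|f(x_{v_0})|$ arbitrarily large, such that $G_{f(x_{v_0})}$ is isotropic and $(x_{v_0},x)$ is orthogonal to $\Br X$.

\medskip
Theorem A (see Theorem \ref{main}). {\it Let $X$ be a smooth geometrically integral $k$-variety and $f:X\to\mathbb A^1_k$ a morphism such that:

{\rm(i)} the generic fibre is a homogeneous space of a semisimple, simply connected, absolutely almost simple $k(t)$-group $G$, with connected reductive geometric stabilisers;

{\rm(ii)} the closed points $m$ whose fibre is not split have total degree at most $3$, and each such fibre becomes split over a quadratic extension of $k(m)$.

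Then, for every place $v_0$, the closure of $X(k)$ in $X(\A_k^{v_0})$ contains $X(\A_k^{v_0})^\infty$. If $G_t$ is isotropic for all large $t\in k_{v_0}$, this closure is exactly the union of $X(\A_k^{v_0})^\infty$ and the closures of the sets $X_t(k)$, $t\in k$.}

\medskip
Under the hypotheses of \cite{CTH}, the set $X(\A_k^{v_0})^\infty$ is the whole projection of the Brauer--Manin set, so their theorem is a special case. The need for an unboundedness condition was observed by Wei (see \cite[\S1]{CTH}) and by Derenthal and Wei \cite{DW}.

The quadratic extensions in (ii) are unrelated to one another and need not come from $k$. This is what happens for families of quadrics, where we can relax the coprimality assumption of \cite[Thm.~B]{CTH}.

\medskip
Theorem B (see \S\ref{quadrics}). {\it Let $a_0,a_1,a_2,p\in k[t]$ be nonzero. Assume that no three of them have a common zero, and that at most three elements of $\ov k$ are zeros of two of them. Let $X$ be the smooth locus of
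$$\sum_{i=0}^2a_i(t)x_i^2=p(t).$$
If $\langle a_0(t),a_1(t),a_2(t)\rangle$ is isotropic for all large $t\in k_{v_0}$, then the closure of $X(k)$ in $X(\A_k^{v_0})$ is the union of $X(\A_k^{v_0})^\infty$ and the closures of the sets $X_t(k)$, $t\in k$.}

\medskip
In the following case no obstruction remains.

\medskip
Theorem C. {\it Let $P\in\Z[t]$ be a monic irreducible cubic. Let $p\in\Z[t]$ be separable and nonconstant, with $\mathrm{Res}(P,p)<0$. Then the integral solutions of
$$x^2+P(t)\,yz=p(t)$$
are dense in the product, over all primes $\ell$, of the sets of solutions in $\Z_\ell$.}

\medskip
The closest result for rational points is due to Harpaz, Wei and Wittenberg \cite[Thm.~1.3]{HWW}. They treat proper fibrations over $\PP^1$ whose non-split locus has degree three, with quadratic splitting fields. Their count includes the fibre at infinity, whereas ours does not. For integral points, Derenthal and Wei \cite{DW} treat certain norm equations whose non-split locus has degree two, and Mitankin \cite{Mit} works under Schinzel's hypothesis. Hooley \cite{Hoo}, Iyer \cite{Iye}, and Grechuk and Agbanwa \cite{GA} produce sums of two squares among the values of three linear polynomials, or of certain cubics.

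One would like to assume only that every fibre has a component of multiplicity one. We do not prove this. Both restrictions in (ii) are used, since they make an auxiliary variety $W$ an intersection of two quadrics.

\medskip
Here is the method. The main task is an integral form, for a cubic polynomial, of the conjecture of Harpaz and Wittenberg on split values \cite[Conj.~9.1]{HW}. This is Theorem \ref{split}. We start from a rational point of $W$ and move it along a conic until its denominator involves a single prime $v$. We then construct a family of conics through the new point, all torsors under one torus, which degenerate to parabolas at the zeros of a binary quartic form. On a conic which is $v$-adically close to a parabola, a unit of the torus removes the denominator. A counting argument finds a member of the family on which this creates no new denominator. Controlling the order of a unit through the prime factors of the modulus is an idea familiar from bounded generation \cite{CK}, and the lattice counting is in the manner of \cite{Dan}.

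The deduction of Theorem A follows Harari \cite{Har} and \cite{CTH}. The treatment of residues along a fibre split by a cyclic extension is adapted from \cite{HWW}.

\medskip
{\bf Conventions and notation.} A variety is \emph{split} if it contains a nonempty geometrically integral open subscheme. A \emph{sector} in a local field $F$ is a set $\{t\in\omega F^{\times N}:|t|>R\}$, with $\omega\in F^\times$, $N\ge1$ and $R>0$. We use the same letter for a quadratic form and its bilinear form, so that $q(x,x)=q(x)$.

We use Hilbert's irreducibility theorem in Ekedahl's form \cite{Eke}. A rational point lies in a given Hilbert set as soon as it satisfies suitable nonempty open conditions at finitely many places. These places can be taken outside any given finite set, and the conditions can be taken to imply integrality. The theorem is therefore compatible with weak approximation.

\section{Conics on the variety $t-\theta=c\,w\bar w$}\label{conics}

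Let $P=t^3+p_2t^2+\cdots\in k[t]$ be separable. Let $E=k[t]/(P)=\prod k_i$, and let $\theta$ be the class of $t$. Let $b=(b_i)\in E^\times$, where no $b_i$ is a square. Put $V=E[\sqrt b]$, with conjugation $w\mapsto\bar w$ over $E$. For $c\in E^\times$, let $W=W_c$ be the subvariety of the six-dimensional affine space $V$ on which
$$t(w)=c\,w\bar w+\theta$$
is a scalar. Let $\Lambda:E\to k$ be the coefficient of $\theta^2$, so that $\Lambda(y)=\mathrm{Tr}(y/P'(\theta))$. Put
$$g(x)=\Lambda(cx\bar x),\qquad h_\lambda(x)=\Lambda\bigl(c(\lambda-\theta)x\bar x\bigr).$$
For any $\lambda\in k$, the equations of $W$ are $g=0$ and $h_\lambda=1$. Its closure $\ov W\subset\PP^6$ is given by $g=h_\lambda-z^2=0$.

Over $\ov k$ there are coordinates $x_i,y_i$, indexed by the roots $e_i$ of $P$, in which $g=\sum x_iy_i$ and $h_\lambda=\sum(\lambda-e_i)x_iy_i$. Every form in the pencil defining $\ov W$ has rank at least $5$. The variety $\ov W$ is geometrically integral and is not a cone. Its singular locus consists of the six coordinate points of $\PP(V)$, and is isomorphic to $\operatorname{Spec}V$.

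Let $Z\subset\ov W$ be the union of the three surfaces $x_i=y_i=0$, and put $W^\circ=W\setminus Z$. On the cone over $W_\infty=\ov W\cap\{z=0\}$, the element $\nu(x)=cx\bar x$ is a scalar. The locus $\nu=0$ in $W_\infty$ has dimension $2$, and its complement is geometrically a torus.

\begin{prop}\label{wa}
The variety $W$ satisfies the Hasse principle and weak approximation.
\end{prop}

\begin{proof}
Consider a geometrically integral complete intersection of two quadrics in $\PP^n$, $n\ge6$, which is not a cone. By \cite[Thm.~A and Thm.~3.11]{CTSS}, its smooth locus satisfies the Hasse principle if there is a pair of conjugate singular points, and satisfies weak approximation if it has a rational point. This settles the case where $P$ has a rational root.

If $E$ is a field and $W$ is everywhere locally soluble, the same theorem gives a point over $E$. By the theorems of Springer and Amer--Brumer \cite{Bru}, $\ov W$ then has a $k$-point. This point is smooth, because $V$ is a field.
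\end{proof}

Call $\lambda$ \emph{split} if $P(\lambda)\ne0$ and $h_\lambda-z^2$ has Witt index $3$. This depends only on the class of $\lambda-\theta$ modulo norms from $V^\times$.

\begin{prop}\label{lambda}
If $W(k)\neq\emptyset$, there is a split $\lambda\in k$.
\end{prop}

\begin{proof}
By Proposition \ref{wa} we may assume that $c=t_0-\theta$, with $t_0\in k$.

Suppose first that the product of the $\N_{k_i/k}(b_i)$ over some proper nonempty set of indices is a square. Then $P=(t-e)P_2$ and $E=k\times E_2$, and the component $b'\in E_2$ of $b$ has square norm. By Hilbert 90 we may take $b'\in k^\times$. Define $\lambda$ by $(\lambda-e)(t_0-e)=P_2(e)$. Then
$$P_2(\lambda)=P_2(e)P_2(t_0)/(t_0-e)^2.$$
The summand of $h_\lambda$ belonging to the factor $k$ is a norm form, so it represents $1$. The other summand is the tensor product of $\langle1,-b'\rangle$ with a binary form of determinant $-P_2(t_0)P_2(\lambda)/P_2(e)$, so it is hyperbolic. Hence $\lambda$ is split.

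Now suppose that no such product is a square. Write $h_\lambda\simeq\langle1\rangle\perp q_\lambda$. Then $\lambda$ is split if and only if the Brauer class $\kappa(\lambda)$ of the even Clifford algebra of the five-dimensional form $q_\lambda$ vanishes. In the Witt group, $h_\lambda-h_{t_0}$ is the transfer of a scalar multiple of the norm form of the quaternion algebra $(b,(\lambda-\theta)(t_0-\theta))$. The Clifford invariant takes transfer to corestriction \cite{Ara}. So, over any extension of $k$,
$$\kappa(\lambda)=\kappa_0+\cores_{E/k}(b,\lambda-\theta)$$
for a fixed $\kappa_0\in\Br k$ with $2\kappa_0=0$.

For every place $v$ there is a split $\lambda_v\in k_v$. If $b$ is a square in $E_v$, then $h_\lambda$ is hyperbolic. Otherwise $\chi=\cores(b,\cdot)$ is a nontrivial character of $E_v^\times$, and it suffices to show that $\chi(\lambda-\theta)$ is not constant. If it were, letting $\lambda$ tend to infinity would show that $\chi$ kills $k_v^\times$ and all invertible linear polynomials in $\theta$. Quotients of such polynomials are dense in the cubic algebra $E_v$, so $\chi$ would be trivial.

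Choose the $\lambda_v$ so that $\lambda_v-\theta$ is a unit for almost all $v$, and put
$$\epsilon_i=\sum_v\inv_v\cores_{k_i/k}(b_i,\lambda_v-\theta).$$
Then $\sum\epsilon_i=0$. By our assumption and Chebotarev's theorem, there is a place $v$ of good reduction at which $\N_{k_i/k}(b_i)$ is a square exactly when $\epsilon_i=0$. Replace $\lambda_v$ by an element of valuation $-1$. It is still split, and now every $\epsilon_i$ vanishes.

Class field theory gives $c'\in E^\times$ with $(b,c')=(b,\lambda_v-\theta)$ over every $E_v$. By Proposition \ref{wa} for $W_{c'}$, there is $\lambda\in k$ such that $(\lambda-\theta)/c'$ is a norm from $V^\times$. Then $\kappa(\lambda)$ vanishes everywhere locally, hence vanishes.
\end{proof}

Fix a split $\lambda$. Write $h=h_\lambda$, and let $\mathcal Q\subset\PP^6$ be the quadric $h=z^2$. For $w\in W$, let $H\subset V$ be the $h$-orthogonal of $w$. The symbol $\perp$ will denote $h$-orthogonals inside $H$. The form $h|_H$ is the sum of two hyperbolic planes and $\langle\delta\rangle$, where $\delta=\det g$.

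The planes of $\mathcal Q$ through $w$ are the closures of the affine planes $w+\Pi$, where $\Pi\subset H$ is a totally $h$-isotropic plane. These $\Pi$ form a variety $\PP_w\simeq\PP^3$. Each gives a conic on $W$:
$$C(w,\Pi)=\{w+x:\ x\in\Pi,\ g(x)+2g(w,x)=0\}.$$
Call it \emph{regular} if its closure is smooth, misses $Z$, and meets $W_\infty$ in two distinct points at which $\nu\ne0$. By Kleiman's transversality theorem, a general plane of $\mathcal Q$ gives a regular conic.

Let $\PP_w^\circ\subset\PP_w$ be the open set where $g|_\Pi$ is nondegenerate. For $\Pi\in\PP^\circ_w$, put $T=\mathrm{SO}(g|_\Pi)$, and define $o\in\Pi$ by $g(o,x)=g(w,x)$ for $x\in\Pi$. If the conic is regular, then
\begin{equation}\label{param}
T\longrightarrow C(w,\Pi),\qquad\tau\longmapsto w+(\tau-1)o
\end{equation}
is an isomorphism. Over a splitting field of $T$, the function $t$ becomes a Laurent polynomial whose extreme terms are nonzero multiples of $\tau^2$ and $\tau^{-2}$.

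Let $\phi$ be the endomorphism of $H$ such that $g(x,y)=h(\phi x,y)$.

\begin{lem}\label{eigen}
If $t(w)$ avoids a finite set, then $\phi$ has five distinct eigenvalues.
\end{lem}

\begin{proof}
The map $\phi$ is the compression to $H$ of multiplication by $(\lambda-\theta)^{-1}$. If $P(t(w))\ne0$, there is an orthogonal decomposition $V=Ew\oplus\sqrt bEw$. The second summand gives the eigenvalues $(\lambda-e_i)^{-1}$. On the plane $Ew\cap H$, the trace of $\phi$ is $P'(\lambda)/P(\lambda)$, since $g(w)=0$. By Cramer's rule its determinant there is
$$\frac{\Lambda\bigl((\lambda-\theta)^2(t(w)-\theta)\bigr)}{P(\lambda)}=\frac{2\lambda+t(w)+p_2}{P(\lambda)}.$$
The trace is constant and the determinant is not, which gives the claim.
\end{proof}

For the rest of this section, let $w\in W(k)$ be such that $\phi$ has distinct eigenvalues.

\begin{lem}\label{mu}
{\rm(a)} The $\Pi\in\PP_w^\circ(k)$ with $g|_\Pi$ anisotropic form a Hilbert set.

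{\rm(b)} For every $k$-point $\Pi_0$ of a dense open subset of $\PP_w^\circ$, there is $n_0\in H$ such that $g(n_0,\Pi_0)=h(n_0,\Pi_0)=0$ and $h(n_0)\ne0$, and such that $\mu=g(n_0)/h(n_0)$ is not an eigenvalue of $\phi$.
\end{lem}

\begin{proof}
(a) The pairs consisting of $\Pi$ and a $g$-isotropic line in $\Pi$ form a $\PP^1$-bundle over the smooth surface $g=h=0$ in $\PP(H)$. So this double cover is irreducible.

(b) Take $n_0$ to be $g$-orthogonal to $\Pi_0$ in the three-dimensional space $\Pi_0^\perp$. Then $h(n_0)\neq0$, and $\mu$ is a regular function on $\PP_w^\circ$. It suffices to show that it is not constant. Let $x$ be an eigenvector of $\phi$ over $\ov k$. The curve $g=h=0$ in $\PP(x^\perp)$ is smooth, so a general isotropic plane in $x^\perp$ lies in $\PP_w^\circ$. For such a plane, $n_0=x$. Thus the function takes all five eigenvalues.
\end{proof}

Fix $\Pi_0,n_0,\mu$ as in (b). The form $g'=g-\mu h$ is nondegenerate on $H$, and agrees with $g$ on every $\Pi$. So for $\Pi\in\PP_w^\circ$,
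$$R_\Pi=\{[n]\in\PP(H):\ g'(n,\Pi)=0,\ g'(n)=0\}$$
is a smooth conic. Let $\mathcal R\to\PP_w^\circ$ be the total space of these conics. It is a smooth geometrically integral fourfold containing $(\Pi_0,[n_0])$.

Write $m=(\phi-\mu)n$. The condition $g'(n,\Pi)=0$ then reads $\Pi\subset m^\perp$. Let $\mathcal M$ be the variety of pairs $(\Pi,[n])\in\PP_w\times\PP(H)$ such that $g(n)=h(n)=0$, $h(m)\ne0$ and $\Pi\subset m^\perp$.

\begin{prop}\label{family}
{\rm(a)} The variety $\mathcal R$ satisfies weak approximation.

{\rm(b)} The variety $\mathcal M$ is a smooth geometrically integral threefold which dominates $\PP_w$. For the generic $\Pi$, the zero scheme of $h$ on $R_\Pi$ is integral of degree $4$.
\end{prop}

\begin{proof}
Let $\Theta\subset\PP(H\oplus k)$ be defined by $g'(n)=0$ and $h(m)=\delta y^2$, and put $\Theta_0=\Theta\cap\{h(n)=0\}$. In an eigenbasis, $h(n)$, $g'(n)$ and $h(m)$ are $\sum n_i^2$, $\sum d_in_i^2$ and $\sum d_i^2n_i^2$, with the $d_i$ distinct and nonzero. So $\Theta$ and $\Theta_0$ are smooth complete intersections.

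If $h(m)\ne0$, the isotropic planes in $m^\perp$ form two rulings, indexed by the square roots of $h(m)/\delta$. Over a field containing these roots, $m^\perp$ is hyperbolic by Witt's theorem, and each ruling is a $\PP^1$. If $h(m)=0$, the isotropic planes in $m^\perp$ still form a curve.

Counting dimensions, we see that $\mathcal R$ is birational to $\Theta\times\PP^1$. Hence $\Theta(k)\ne\emptyset$. A smooth intersection of two quadrics in $\PP^5$ with a rational point satisfies weak approximation \cite{CTSS,CTSk}. This proves (a).

Likewise $\mathcal M$ is a $\PP^1$-bundle over $\Theta_0\setminus\{y=0\}$. The pairs excluded from $\mathcal M$ by the condition $h(m)\ne0$ form a set of dimension $2$. So the generic fibre of $\mathcal M\to\PP_w$ is the zero scheme of $h$ on $R_\Pi$, which is nonempty. This proves (b).
\end{proof}

Fix $\Pi\in\PP_w^\circ$, and let $R^\circ\subset R_\Pi$ be the open set $h\ne0$. For $[n]\in R^\circ$, consider the reflection $s_n(x)=x-2h(x,n)n/h(n)$. It sends $\Pi$ to another point of $\PP_w$, and for $x\in\Pi$ we have
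$$g(s_nx)=g'(s_nx)=g'(x)=g(x).$$
So all the conics $C(w,s_n\Pi)$ have the same torus $T$. Define $n^\flat\in\Pi$ by $g(n^\flat,x)=h(n,x)$ for $x\in\Pi$. The maps (\ref{param}) for these conics combine into a morphism $\Psi:R^\circ\times T\to W$, given by
\begin{equation}\label{psi}
\Psi(n,\tau)=w+s_n\Bigl((\tau-1)\Bigl(o-\frac{2g(w,n)}{h(n)}\,n^\flat\Bigr)\Bigr).
\end{equation}
It satisfies $\Psi(n,1)=w$.

Write the elements of $T$ as $\tau=\alpha+\beta J$. Here $J$ is skew for $g|_\Pi$, its square is a nonzero scalar $D$, and $\alpha^2-D\beta^2=1$. For $(\Pi,[n_*])\in\mathcal M$, let $\Pi_*$ be the isotropic plane of $m^\perp$ which contains $n_*$ and lies in the ruling opposite to $\Pi$.

\begin{lem}\label{limit}
Let $(\Pi,[n_*])\in\mathcal M(k_v)$, with $\Pi\in\PP_w^\circ$ and $g(w,n_*)\ne0$. There is a polynomial bijection $\psi:k_v\to C(w,\Pi_*)(k_v)$ with the following property. If $[n]\in R^\circ(k_v)$, $n\to n_*$, $\tau\to1$ and $\beta/h(n)\to\sigma$, then $\Psi(n,\tau)\to\psi(\sigma)$.
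\end{lem}

\begin{proof}
Put $\gamma=g(w,n_*)$. Insert $\alpha-1=D\beta^2/2+O(\beta^4)$ in (\ref{psi}), and use $h(n,Jn^\flat)=g(n^\flat,Jn^\flat)=0$. The limit is
$$\psi(\sigma)=w-2\gamma\sigma Jn_*^\flat-2\bigl(\sigma g(n_*^\flat,Jo)-D\gamma\sigma^2g(n_*^\flat)\bigr)n_*.$$
Since $g|_\Pi$ is nondegenerate, $n_*\notin\Pi$. As $\Pi$ is maximal isotropic, it follows that $n_*^\flat\ne0$. Hence $Jn_*^\flat$ and $n_*$ form a basis of $\Pi_*$. We have $g(n_*,\Pi_*)=0$ and $\gamma\ne0$. So a point of $C(w,\Pi_*)$ is determined by its coordinate along $Jn_*^\flat$, and $\psi$ is bijective.
\end{proof}

\section{Split values of a cubic polynomial}

We need two arithmetic lemmas. Let $T$ be a one-dimensional anisotropic $k$-torus which splits at $v_0$, and identify $T(k_{v_0})$ with $k_{v_0}^\times$ in either of the two ways. Let $\Gamma\subset T(k)$ be the group of elements which are units at all finite places other than $v_0$. For $\varepsilon\in\Gamma$ and $r\in\widehat\Z$, let $\varepsilon^{[r]}\in T(\A_k^{v_0})$ have component $\varepsilon^r$ at the finite places and $1$ at the archimedean ones.

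\begin{lem}\label{units}
Let $N\ge1$. There is $\varepsilon\in\Gamma$ of infinite order such that every $\varepsilon^{[r]}$ is a limit of elements of $T(k)^N$ which tend to infinity at $v_0$.
\end{lem}

\begin{proof}
Take $z\in T(k_{v_0})$ with $|z|>1$. The group $T(\A_k)/T(k)$ is compact, so arbitrarily high powers of $z$ come close to its identity. This gives $\gamma_l\in\Gamma$ tending to $1$ in $T(\A_k^{v_0})$ and to infinity at $v_0$.

Consider the closure of $\Gamma$ in the product of the $T(k_u)$ over the archimedean places $u\ne v_0$. It is a Lie group. Let $A$ be its identity component and $\Gamma_0\subset\Gamma$ the preimage of $A$. For large $l$, the element $\varepsilon_0=\gamma_l$ lies in $\Gamma_0$ and has infinite order. Since $A$ is divisible, $\varepsilon_0\Gamma_0^M$ is dense in $A$ for every $M\ge1$. Taking $M$ highly divisible shows that $\varepsilon_0^{[1]}$ lies in the closure of $T(k)$. Hence so does every $\varepsilon_0^{[r]}$. Multiplying by the $\gamma_l$ makes the approximating elements large at $v_0$. Take $\varepsilon=\varepsilon_0^N$.
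\end{proof}

\begin{lem}\label{sieve}
Let $F\in O_k[x,y]$ be a quartic form, irreducible over $k$. Let $v$ be a place with $k_v=\Q_p$, where $p$ is odd and $v_0\nmid p$, and let $\xi\in O_v$ be a root of $F(x,1)$. Let $\Omega\subset\PP^1(k_{v_0})$ be open and nonempty, and let $j_0\ge0$. For every large $j$ there are coprime $x,y\in O_k$ such that:

{\rm(a)} their archimedean absolute values are $O(p^{3j})$, and $(x:y)\in\Omega$;

{\rm(b)} $v(x-\xi y)=j$, and $F(x,y)$ has valuation $O(1)$ at the other places above $p$;

{\rm(c)} no prime ideal $\mathfrak q$ dividing $F(x,y)$ has $\N\mathfrak q\equiv\pm1\bmod p^{j-j_0}$.

\noindent The implied constants do not depend on $j$.
\end{lem}

\begin{proof}
Put $d=[k:\Q]$, $Q=p^j$ and $M=Q^{6d-1}$. Let $\mathcal L\subset O_k^2$ be the lattice defined by $v(x-\xi y)\ge j$. It has index $Q$ and contains $QO_k^2$.

Fix a small compact box $\mathcal B\subset(k\otimes\mathbb R)^2$ on which no archimedean component of $(x,y)$ vanishes. Fix a primitive congruence class at the places above $p$ other than $v$, and at $v_0$ if it is finite. Choose these so that they force $(x:y)\in\Omega$ and make the valuations of $F$ at those places above $p$ constant. Let $\mathcal A$ be the set of coprime pairs $s=(x,y)\in Q^3\mathcal B$ in this class with $v(x-\xi y)=j$.

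We have $\#\mathcal A\gg M$. Indeed, the number of points of $\mathcal L\cap Q^3\mathcal B$ divisible by a prime $\mathfrak q\nmid p$ is $O(M/\N\mathfrak q^2)$ if $\N\mathfrak q\le Q^2$, and is always $O(QM/\N\mathfrak q^2)$. So the usual sieve for coprimality applies. On $\mathcal A$ we can write $\N_{k/\Q}F(s)=p^eG(s)$. Here $e=j+O(1)$ does not depend on $s$, and $G(s)$ is an integer prime to $p$ with $|G(s)|\ll M^2Q$.

Let $\mathfrak m$ be an ideal prime to $p$, and let $\rho(\mathfrak m)$ be the number of zeros of $F$ in $\PP^1(O_k/\mathfrak m)$. Comparison with the ideals of the quartic field of $F$ gives
\begin{equation}\label{rho}
\sum_{\N\mathfrak m\le z}\rho(\mathfrak m)\ll z.
\end{equation}
The $s\in\mathcal A$ with $\mathfrak m\mid F(s)$ lie in $\rho(\mathfrak m)$ sub-$O_k$-modules $\mathcal L'\subset\mathcal L$ of index $\N\mathfrak m$. Put $L=M/\N\mathfrak m$ and $\vartheta=1/4d$. We claim that $\#(\mathcal A\cap\mathcal L')\ll1+L$, and that the number of $s\in\mathcal A\cap\mathcal L'$ with $G(s)$ in a given class modulo $p^{j-j_0}$ is
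\begin{equation}\label{saving}
\ll1+L^{1-\vartheta}+LQ^{-\vartheta}.
\end{equation}

If $\mathcal A\cap\mathcal L'$ lies on a $k$-line, its elements differ by units of bounded size, so there are $O(1)$ of them. Otherwise all successive minima of $\mathcal L'$ are $O(Q^3)$. Let $s_1$ be a shortest nonzero vector of $\mathcal L'$, and put $\ell=Q^3/|s_1|$, so that $\ell\gg L^{1/2d}\gg1$. A reduced basis shows that $\mathcal A\cap\mathcal L'$ is covered by $O(L/\ell)$ progressions $s+rs_1$, with $r\in\Z$ and $|r|\ll\ell$. This gives the first bound.

For (\ref{saving}), we may take $s$ to be one of the points counted. Factor $\N_{k/\Q}F$ into $4d$ linear forms $l_i$ over $\ov\Q_p$. The congruence becomes
\begin{equation}\label{cong}
\Bigl|\prod_i(1+rz_i)-1\Bigr|_p\ll Q^{-1},\qquad z_i=l_i(s_1)/l_i(s).
\end{equation}
We have $\max|z_i|_p\gg1$. Otherwise $s_1=(x_1,y_1)$ would be divisible by $p$ and would satisfy $v(x_1-\xi y_1)>j$. It would then lie in $p\mathcal L\cap\mathcal L'=p\mathcal L'$, which is impossible. So the polynomial in $r$ in (\ref{cong}) has a coefficient of absolute value $\gg1$. Every solution $r$ is therefore within $p$-adic distance $O(Q^{-\vartheta})$ of one of its roots. There are $O(1+\ell Q^{-\vartheta})$ such $r$ in each progression, and (\ref{saving}) follows.

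We now count the $s\in\mathcal A$ for which some $\mathfrak q$ violates (c). Put $Y=MQ\sqrt{\log M}$. By the first bound and the Brun--Titchmarsh inequality, the primes with $\N\mathfrak q\le Y$ account for
$$\ll\sum_{\mathfrak q}\Bigl(1+\frac M{\N\mathfrak q}\Bigr)\ll\frac Y{Q\log M}+\sqrt Y+\frac{M\log M}Q=o(M)$$
pairs. The term $\sqrt Y$ covers the primes of degree greater than one.

If $\N\mathfrak q>Y$, write the prime-to-$p$ part of the ideal $(F(s))$ as $\mathfrak q\mathfrak m$. Then $\N\mathfrak m\ll M'=M/\sqrt{\log M}$ and $G(s)\equiv\pm\N\mathfrak m\bmod p^{j-j_0}$. By (\ref{rho}) and (\ref{saving}), the number of such $s$ is
$$\ll M'+M^{1-\vartheta}M'^{\vartheta}+MQ^{-\vartheta}\log M=o(M).$$
So some element of $\mathcal A$ satisfies (c).
\end{proof}

We return to the notation of \S\ref{conics}. Let $S$ be a finite set of places containing $v_0$, the archimedean places and the places above $2$ and $3$. Assume that outside $S$ the polynomial $P$ is integral, and that its discriminant, $b$ and $c$ are units. For $u\notin S$, call $t\in k_u$ \emph{admissible} if $t\in O_u$ and every place of $E$ above $u$ which divides $t-\theta$ splits in $V$. This is an open condition.

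Let $\mathcal W^\circ$ be the obvious model of $W^\circ$ over $O_S$. If $w\in\mathcal W^\circ(O_u)$, then $t(w)$ is admissible. Indeed, an inert place dividing $w\bar w$ divides $w$, and $w$ would then reduce into $Z$.

\begin{theo}\label{split}
For $u\in S\setminus\{v_0\}$, let $\Omega_u\subset k_u$ be an open set meeting $t(W(k_u))$. Let $\Omega_{v_0}$ be a sector contained in $t(W(k_{v_0}))$. Then there is $t\in k$ which lies in $\Omega_u$ for all $u\in S$ and is admissible at all $u\notin S$.
\end{theo}

\begin{proof}
At $u\notin S$, any $t\in O_u$ with $P(t)$ a unit is admissible and lies in $t(W(k_u))$. So we may enlarge $S$, and $W$ is everywhere locally soluble. Choose a split $\lambda$ by Propositions \ref{wa} and \ref{lambda}. Enlarge $S$ so that $\lambda-\theta$ is a unit outside $S$, and so that the residue fields outside $S$ are larger than a suitable absolute constant.

Write $\Omega_{v_0}=\{t\in\omega k_{v_0}^{\times N}:|t|>R\}$. Call a triple $(\lambda,w,\Pi)$ over $k_{v_0}$ \emph{well placed} if:
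\begin{itemize}
\item $\phi$ has distinct eigenvalues and $C(w,\Pi)$ is regular;
\item the torus $T$ splits, and one extreme coefficient of the Laurent polynomial given by $t$ and (\ref{param}) lies in $\omega k_{v_0}^{\times N}$.
\end{itemize}
Call $(\lambda,w)$ well placed if such a $\Pi$ exists. Both conditions are open.

There are well placed triples with our $\lambda$. For large $t\in\Omega_{v_0}$, the element $t/(t-\theta)$ is a square in $E_{v_0}$. So there is $[n]\in W_\infty(k_{v_0})$ with $\nu(n)\in\omega k_{v_0}^{\times N}$. After moving $n$ slightly, there is a regular $k_{v_0}$-conic whose closure contains $[n]$. Its points have the form $x+\tau n+\tau^{-1}n'$. Take for $w$ a point where $\tau$ is a large $N$th power, and apply Lemma \ref{eigen}.

\medskip
\emph{Step 1: reduction to one denominator.} By Proposition \ref{wa}, choose $w\in W(k)$ such that $(\lambda,w)$ is well placed and $t(w)\in\Omega_u$ for $u\in S\setminus\{v_0\}$. Then $w\in\mathcal W^\circ(O_u)$ for almost all $u$.

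Let $u\notin S$ be an exception. Intersect $\ov W$ with the tangent hyperplane to $\mathcal Q$ at $w$, and reduce modulo $u$. On this hyperplane the equation of $\mathcal Q$ has rank $5$, so it defines a cone with factorial coordinate ring. Every form of the pencil has rank at least $3$ there. Hence the section is a geometrically integral quartic threefold, both over $k_u$ and modulo $u$. It is not contained in the hyperplane $z=0$, which is not tangent to $\mathcal Q$. By Lang--Weil and Hensel's lemma, it has a smooth point $w'\in\mathcal W^\circ(O_u)$.

The line $ww'$ lies in $\mathcal Q$, hence in a $k_u$-plane of $\mathcal Q$. The pairs consisting of such a point and such a plane form an irreducible variety dominating $\PP_w$. Moving our pair slightly, we get a regular conic through $w$ which meets $\mathcal W^\circ(O_u)$. This is an open condition on the plane.

By weak approximation on $\PP_w$ and Lemma \ref{mu}(a), there is $\Pi\in\PP_w(k)$ whose conic is regular, has anisotropic torus $T=R^1_{K/k}\mathbb G_m$, and meets $\mathcal W^\circ(O_u)$ for all $u\notin S$. Identify the conic with $T$ by (\ref{param}). Let $\mathcal O\subset T(\A_k)$ be the nonempty open set of points which are close to $1$ at $S$ and lie in $\mathcal W^\circ(O_u)$ elsewhere.

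The map $y\mapsto y/\bar y$ sends the id\`eles of $K$ onto $T(\A_k)$. Let $S''$ be a large finite set of places. By Hecke's theorem, the images of uniformisers at primes of $K$ of degree one are equidistributed in the compact group $T(\A_k)/T(k)\prod_{u\notin S''}T(O_u)$. So there is $\tau\in T(k)$ which satisfies the conditions defining $\mathcal O$ at all places except one place $v$, where it has valuation $\pm1$. Moreover $k_v=\Q_p$, and $p$ can be taken as large as we wish. We take it larger than a suitable absolute constant and than the primes below $S$.

Replace $w$ by the image of $\tau$, and put $t_0=t(w)$. The pair $(\lambda,w)$ is still well placed, and $t_0\in\Omega_u$ for $u\in S\setminus\{v_0\}$. Now $t_0$ is admissible outside $S\cup\{v\}$, and $v(t_0)=-2$ if $p$ is large enough.

\medskip
\emph{Step 2: choice of a family of conics.} We first find a line through $w$ over $k_v$. For $y\in E_v$, the equations
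$$\Lambda(by^2)=0,\qquad\Lambda(b\theta y^2)=p^2t_0z^2$$
define a curve of genus one with good reduction. It has a point at which $y$ and $z$ are units. Then $by^2=\nu_1\theta+\kappa$, where $\kappa\in O_v$, $\nu_1\in O_v^\times$ and $\nu_1t_0$ is a square. So $\nu_1t_0+\kappa=\zeta^2$ for some $\zeta\in k_v$. Put
$$n_1=w(\zeta+y\sqrt b)/(t_0-\theta).$$
Then $cn_1\bar n_1=\nu_1$ and $c(n_1\bar w+\bar n_1w)=2\zeta$. Hence the line $w+rn_1$ lies in $W$, and on it $t=((\nu_1r+\zeta)^2-\kappa)/\nu_1$. It therefore contains a point $w_1$ with $t(w_1)\in O_v$ and $P(t(w_1))$ a unit.

By Hasse's bound, $\delta\nu_1P$ takes a unit square value on $O_v$. By weak approximation on $W_{\lambda-\theta}$, we may replace $\lambda$ by another split value such that $\delta\nu_1P(\lambda)\in k_v^{\times2}$ and $(\lambda,w)$ is still well placed. Choose $\Pi_0,n_0,\mu$ as in Lemma \ref{mu}(b), with $(\lambda,w,\Pi_0)$ well placed.

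As the line lies in $W$, we have $n_1\in H\otimes k_v$ and $g(n_1)=h(n_1)=g(w,n_1)=0$. So $\phi n_1=n_1/(\lambda-\theta)$, and $m_1=(\phi-\mu)n_1$ satisfies
$$h(m_1)=\nu_1\Lambda\bigl((\lambda-\theta)^{-1}\bigr)=\nu_1/P(\lambda)\in\delta k_v^{\times2}.$$
Thus $m_1^\perp$ is hyperbolic. Its two isotropic planes through $n_1$ span $\langle n_1,m_1\rangle^\perp$. The linear form $g(w,\cdot)$ is nonzero on this space. Otherwise $w$ would be a linear combination of $n_1$ and $\theta n_1$, which is impossible because $y$ is invertible. So one of the two planes is $\langle n_1,e\rangle$ with $g(w,e)\ne0$. In the coordinates $w+rn_1+se$, its conic has equation $g(e)s^2+2g(w,e)s=0$, and is smooth at $w_1$.

Take $\Pi\subset m_1^\perp$ in the ruling opposite to $\langle n_1,e\rangle$. Move $(\Pi,[n_1])$ slightly to a general point $(\Pi,[n_*])$ of $\mathcal M(k_v)$. By Proposition \ref{family}(b) we can arrange that:
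\begin{itemize}
\item $\Pi\in\PP_w^\circ$, and $\mathcal M\to\PP_w$ is \'etale at this point;
\item $g(w,n_*)\ne0$;
\item $C(w,\Pi_*)$ has a $k_v$-point close to $w_1$, at which $t$ is therefore admissible.
\end{itemize}
Every plane close enough to $\Pi$ carries such an $n_*$ as well.

By Proposition \ref{family}(a), choose a $k$-point of $\mathcal R$ close to $(\Pi,[n_*])$ at $v$ and to $(\Pi_0,[n_0])$ at $v_0$. From now on $\Pi$ denotes its plane. The conic bundle $\mathcal R\to\PP_w^\circ$ has geometrically integral fibres. So by Hilbert irreducibility we may assume that $T=\mathrm{SO}(g|_\Pi)$ is anisotropic, and that $h$ defines an irreducible quartic form $F$ on $R_\Pi\simeq\PP^1_k$. Choose coordinates in which $F$ has integral coefficients and $[n_*]=(\xi:1)$ with $\xi\in O_v$.

Since $s_{n_0}\Pi_0=\Pi_0$, there is a nonempty open set $\Omega\subset R^\circ(k_{v_0})$ on which $(\lambda,w,s_n\Pi)$ is well placed. In particular $T$ splits at $v_0$.

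The set $\Psi^{-1}(Z)$ misses the curves $\{n\}\times T$ with $n\in\Omega$. It contains no curve $\{n\}\times T$, because $\Psi(n,1)=w$. So it is finite; let $(n'_i,\tau_i)$ be its geometric points. By (\ref{psi}) and B\'ezout's theorem, their number is bounded by an absolute constant. We have $\tau_i\ne1$. A point of $T$ of order $p^e>1$ has degree at least $(p-1)/2$ over $k\subset\Q_p$. Since $p$ is large, it follows that
\begin{equation}\label{torsion}
\tau_i^{p^e}\ne1\quad\text{for all $i$ and all $e\ge0$.}
\end{equation}

\medskip
\emph{Step 3: removal of the last denominator.} Take $\varepsilon$ from Lemma \ref{units}. We use exponents $r$ in the direct factor $\Z_p$ of $\widehat\Z$. At a finite place $u\nmid p$, the element $\varepsilon^r$ then lies in the finite $p$-Sylow subgroup of the units of $T(k_u)$. At $v$, we have $\beta(\varepsilon^r)\sim\beta_0r$ as $r\to0$, where $\beta_0\neq0$ because $\varepsilon$ has infinite order.

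By Lemma \ref{limit} there is a ball $\sigma_0(1+p^a\Z_p)$, with $\sigma_0\ne0$ and $a\ge1$, on which $t\circ\psi$ is admissible. Let $[n_j]$ be the point given by Lemma \ref{sieve} for the large integer $j$. Scale it by a fixed linear form so that $n_j\to n_*$ at $v$. Put
$$r_j=\sigma_0h(n_j)/\beta_0,\qquad I_j=r_j(1+p^a\Z_p).$$
The difference $v(r_j)-j$ is eventually a constant which does not depend on $j_0$. We take $j_0$ such that $v(r_j)\ge j-j_0$.

Let $S'\supset S$ be a finite set containing the places above $p$, outside which $\Psi$ and $\Psi^{-1}(Z)$ spread out and $w\in\mathcal W^\circ(O_u)$. For $j$ large and $r\in I_j$, consider the components of the adelic point $\Psi(n_j,\varepsilon^{[r]})$ at the places $u\ne v_0$.
\begin{itemize}
\item At $u=v$, the value of $t$ is admissible, by Lemma \ref{limit}.
\item At the other places above $p$, the component is close to $w$. Indeed $[n_j]$ stays in a compact subset of $R^\circ(k_u)$, and $\varepsilon^r\to1$.
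\item At the remaining places of $S'$, we have $\varepsilon^{[r]}=1$, so the component is $w$.
\item The same holds at $u\notin S'$ if $[n_j]$ reduces to a zero of $F$. Indeed, by Lemma \ref{sieve}(c), the order $\N u\pm1$ of $T(\mathbb F_u)$ is not divisible by $p^{j-j_0}$.
\item At every other place, the component is integral.
\end{itemize}

We choose $r$ so that no component of the last kind reduces into $Z$. Fix a number field which splits $T$ and over which the $(n'_i,\tau_i)$ are defined. Say that a pair $(i,\mathfrak q)$, with $\mathfrak q$ a prime of this field outside $S'$, \emph{excludes} $r$ if
$$[n_j]\equiv n'_i,\qquad\varepsilon^r\equiv\tau_i\pmod{\mathfrak q}.$$
Suppose that it excludes some $r\in I_j$. Then $\tau_i$ and $\varepsilon^{r_j}$ have the same order $p^e$ modulo $\mathfrak q$. We have $e\ge1$, since $w$ does not reduce into $Z$. Hence $p^{j-j_0}$ divides $\N\mathfrak q-1$.

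The point $[n_j]$ differs from $n'_i$ and has logarithmic height $O(j)$. So the number of such pairs is bounded independently of $j$. Each excludes at most one class modulo $r_jp^e$, hence a proportion at most $p^{a-e}$ of $I_j$. Finally $\mathfrak q$ divides $\tau_i^{p^e}-1$, so (\ref{torsion}) shows that $e$ tends to infinity with $j$, uniformly in the pair. For large $j$, some $r\in I_j$ is therefore not excluded.

Fix such $j$ and $r$. Consider the set of $\tau\in T(\A_k^{v_0})$ such that $t(\Psi(n_j,\tau))$ lies in $\Omega_u$ for $u\in S\setminus\{v_0\}$ and is admissible outside $S$. It contains $\varepsilon^{[r]}$. It is open, because $\Psi(n_j,\cdot)$ maps $T$ into $W^\circ$, and hence maps $T(O_u)$ into $\mathcal W^\circ(O_u)$ for almost all $u$. By Lemma \ref{units}, it contains elements of $T(k)^N$ which are arbitrarily large at $v_0$, in whichever direction we choose. As $(\lambda,w,s_{n_j}\Pi)$ is well placed, one of them gives a value of $t$ in $\Omega_{v_0}$.
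\end{proof}

\section{The theorem}

The following lemma replaces the section at $v_0$.

\begin{lem}\label{sector}
Let $F$ be a local field of characteristic zero and $Y\to\mathbb A^1_F$ a morphism of varieties. If the image of $Y(F)$ is unbounded, then it contains a sector.
\end{lem}

\begin{proof}
We use elimination of quantifiers (Chevalley, Tarski, and \cite[Thm.~5.6]{PR} in the $p$-adic case). The image is a finite Boolean combination of sets on which a polynomial vanishes or is an $n$th power. So for some $N$, whether a large $t$ belongs to it depends only on the class of $t$ in the finite group $F^\times/F^{\times N}$.
\end{proof}

We shall also use three known results.

\smallskip
\emph{Specialisation} \cite[Thm.~2.6]{CTH}. Under hypothesis (i) of Theorem A, the group $\Br X_\eta/\Br k(t)$ is finite. For $t$ in a Hilbert subset of $k$, it specialises isomorphically onto $\Br X_t/\Br k$.

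\smallskip
\emph{The formal lemma} (\cite[Cor.~2.6.1]{Har}, \cite[proof of Thm.~1.4]{CT}). Let $U\subset X$ be a dense open set and $C\subset\Br U$ a finite group. Let $\mathcal X$ be a model of $X$. Let $(x_v)\in X(\A_k)$ be orthogonal to $C\cap\Br X$, let $S$ be large enough, and assume $x_v\in U(k_v)$ for $v\in S$. Then there is a finite set $S_1\supset S$ such that, after replacing the $x_v$ for $v\in S_1\setminus S$ by suitable points of $U(k_v)\cap\mathcal X(O_v)$, one has
\begin{equation}\label{formal}
\sum_{v\in S_1}\inv_v\alpha(x_v)=0\quad\text{for all }\alpha\in C.
\end{equation}

\emph{Homogeneous spaces} (\cite{Bor}, \cite[Thm.~3.7]{CTX}). Let $Y$ be a homogeneous space, with connected geometric stabilisers, of a semisimple, simply connected, almost simple $k$-group which is isotropic at $v_0$. Then $Y(k)$ is dense in the projection of $Y(\A_k)^{\Br Y}$ to $Y(\A_k^{v_0})$.

\begin{theo}\label{main}
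Let $f:X\to\mathbb A^1_k$ satisfy the hypotheses of Theorem A, and let $v_0$ be any place of $k$.

{\rm(a)} The closure of $X(k)$ in $X(\A_k^{v_0})$ contains $X(\A_k^{v_0})^\infty$.

{\rm(b)} If $G_t$ is isotropic for all large $t\in k_{v_0}$, every other point of this closure lies in the closure of $X_t(k)$ for some $t\in k$.
\end{theo}

\begin{proof}
(a) Choose a monic separable cubic $P$ which vanishes at all points with non-split fibre. Choose a dense open set $U_0\subset\mathbb A^1_k$ on which $P$ is invertible, over which $G$ and the homogeneous space structure spread out, and such that some finite subgroup $B\subset\Br U$, where $U=f^{-1}(U_0)$, maps onto $\Br X_\eta/\Br k(t)$.

Let $m_1,m_2,\dots$ be the closed points outside $U_0$. Let $k_i$ be the residue field of $m_i$, and $e_i\in k_i$ the value of $t$. If $P(m_i)=0$, choose a quadratic field extension $l_i=k_i(\sqrt{b_i})$ over which $X_{m_i}$ is split. Otherwise put $l_i=k_i$. The $b_i$ define the element $b\in E^\times$ of \S\ref{conics}.

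Choose a smooth geometrically integral open set $Y_i\subset X_{m_i}\otimes_{k_i}l_i$. Choose a connected abelian \'etale cover $Y_i'\to Y_i$, with group $\Gamma_i$, which splits the residues of the elements of $B$. Let $k_i'$ be its field of constants. After a constant extension of the cover, we may assume that $k_i'/k_i$ is Galois.

The group $\Delta_i=\Gal(k_i'/l_i)$ is a quotient of $\Gamma_i$, and has index at most $2$ in $\Gal(k_i'/k_i)$. Let $\sigma_i$ be the involution of $\Delta_i$ given by conjugation, or the identity if $l_i=k_i$. The commutator subgroup of $\Gal(k_i'/k_i)$ is $(1-\sigma_i)\Delta_i$.

Let $C\subset\Br U$ be the finite group generated by $B$ and the classes
\begin{equation}\label{vertical}
\cores_{k_i/k}(t-e_i,\chi),\qquad\chi\in\mathrm{Hom}(\Gal(k_i'/k_i),\Q/\Z).
\end{equation}
Each $\alpha\in C$ has a residue $\partial_i\alpha\in\mathrm{Hom}(\Gamma_i,\Q/\Z)$ along $Y_i$.

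Let $(x_v)_{v\ne v_0}\in X(\A_k^{v_0})^\infty$. Take a large finite set $S\ni v_0$, outside which all these data have good reduction. We must find a rational point which is close to $x_v$ for $v\in S\setminus\{v_0\}$ and is integral on a model $\mathcal X$ outside $S$. We may assume $x_v\in U(k_v)$ for $v\in S\setminus\{v_0\}$, keeping orthogonality to $C\cap\Br X$. If $S$ is large enough, the following hold for $v\notin S$ and $t\in O_v\cap U_0(k_v)$.

(1) If all the $t-e_i$ are units above $v$, then $\mathcal X_t(O_v)$ has a point at which $C$ vanishes. This follows from Lang--Weil and Hensel's lemma.

(2) Suppose that $t-e_i$ has valuation $d>0$ at a place $\mathfrak p$ of $k_i$ above $v$ which splits completely in $l_i$. Let $\gamma\in\Gamma_i$ map into the Frobenius class of $\mathfrak p$ in $\Gal(k_i'/k_i)$. Then there is $x\in\mathcal X_t(O_v)$ with $\inv_v\alpha(x)=d\,\partial_i\alpha(\gamma)$ for all $\alpha\in C$. Indeed, the image of $\gamma$ is the Frobenius of a place of $l_i$ above $\mathfrak p$. By the geometric Chebotarev theorem \cite{Eke}, the reduction of $Y_i$ at that place has a rational point with Frobenius $\gamma$. Lift it by Hensel's lemma and apply \cite[Cor.~2.4.3]{Har}.

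We now treat $v_0$. Among the points $x_{v_0}$ provided by the hypothesis, there are some, with $|f(x_{v_0})|$ unbounded, at which each $\alpha\in C$ takes a fixed value $\alpha_0\in\Br k_{v_0}$. The scheme of proper parabolic subgroups of $G$ is smooth over $U_0$, so isotropy is an open condition. We may thus move these points into a dense open set on which the elements of $C$ are Azumaya algebras. Apply Lemma \ref{sector} to the fibre product of that scheme and the Severi--Brauer schemes of the $\alpha-\alpha_0$. We obtain a sector $\Omega_{v_0}$ such that, for every $t$ in it, $G_t$ is isotropic and $X_t(k_{v_0})$ has a point at which each $\alpha$ takes the value $\alpha_0$. Shrink the sector so that the class of $t-\theta$ modulo squares of $E_{v_0}$ is constant on it.

The formal lemma gives $S_1\supset S$ and points satisfying (\ref{formal}). We may take $f(x_{v_0})\in\Omega_{v_0}$. For $v\in S_1\setminus\{v_0\}$, let $\Omega_v$ be the image under $f$ of a small neighbourhood of $x_v$.

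By (\ref{formal}) for the classes $\cores_{k_i/k}(t-e_i,b_i)$ and class field theory, there is $c\in E^\times$ such that $(b,c)$ equals $(b,f(x_v)-\theta)$ above each $v\in S_1$ and vanishes elsewhere. Then $\Omega_v$ meets $t(W_c(k_v))$ for $v\in S_1$, and $\Omega_{v_0}\subset t(W_c(k_{v_0}))$.

We impose further conditions at finitely many distinct places outside $S_1$. For each $i$ and each $\delta\in\Delta_i$, choose a place of $k_i$ of degree one with Frobenius class $\{\delta,\sigma_i\delta\}$. Let $v_{i,\delta}$ be the place of $k$ below it, and require that $t-e_i$ have valuation $1$ at the chosen place. At other places, impose Ekedahl's conditions for the Hilbert set of the specialisation theorem. At these, and at any remaining place where $c$ is not a unit, require all the $t-e_i$ to be units. Each of these conditions makes $t$ admissible and $t-\theta$ a local norm.

Theorem \ref{split} now gives $t\in k$ which satisfies all the conditions and is admissible outside $S_1$. We build an adelic point $(x_v')$ of $X_t$. For $v\in S_1$, take a point at which $C$ has the same values as at $x_v$, and which is close to $x_v$ if $v\ne v_0$. For $v\notin S_1$, admissibility ensures that (1) or (2) applies. In case (2), choose an element $\gamma_v$ and the corresponding point; at $v_{i,\delta}$, take $\gamma_v$ above $\delta$. Let $\gamma_i\in\Gamma_i$ be the sum of the $d_v\gamma_v$ over the places where (2) applies with index $i$. By (\ref{formal}),
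$$\sum_v\inv_v\alpha(x_v')=\sum_i\partial_i\alpha(\gamma_i)\qquad(\alpha\in C).$$

For the classes (\ref{vertical}), the left side vanishes by reciprocity. So every character of $\Gal(k_i'/k_i)$ kills the image of $\gamma_i$ in $\Delta_i$. This image is therefore $\delta-\sigma_i\delta$ for some $\delta$. At $v=v_{i,\delta}$, replace $\gamma_v$ by $\gamma_v-\gamma_i$. This element lies above $\sigma_i\delta$, so (2) still applies. After these changes every $\gamma_i$ is zero.

The point $(x_v')$ is now orthogonal to $B$, hence to $\Br X_t$. The group $G_t$ is isotropic at $v_0$. The theorem on homogeneous spaces gives the required point in $X_t(k)$.

(b) The group $\Br X/\Br k$ is finite. Indeed $\Br X_\eta/\Br k(t)$ is finite. A class in $\Br k(t)$ which becomes unramified on $X$ has residues only at the non-split fibres, and these are killed by the $l_i$. By Faddeev's exact sequence, there are finitely many such classes modulo $\Br k$.

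Let $x$ be the limit in $X(\A_k^{v_0})$ of points $y_n\in X(k)$. If $f(y_n)$ is bounded at $v_0$ along a subsequence, then it takes finitely many values along it, because $k$ is discrete in $\A_k$. So $x$ lies in the closure of some $X_t(k)$. Otherwise $|f(y_n)|_{v_0}\to\infty$. By the finiteness just proved, for large $n$ the adelic point with component $y_n$ at $v_0$ and $x$ elsewhere is orthogonal to $\Br X$. Hence $x\in X(\A_k^{v_0})^\infty$.
\end{proof}

\section{The equation $\sum_{i=0}^2a_i(t)x_i^2=p(t)$}\label{quadrics}

\begin{proof}[Proof of Theorem B]
The generic fibre is a homogeneous space of the spin group of $\langle a_0,a_1,a_2\rangle$, whose geometric stabilisers are one-dimensional tori \cite[\S5]{CTX}. This group is isotropic exactly when the form is.

Where at most one of the four polynomials vanishes, the fibre is geometrically integral. Where two vanish, it is geometrically a dense open subset of a union of two distinct planes, so it becomes split over an extension of degree at most $2$. The points of the second kind have total degree at most $3$. Theorem \ref{main} applies.
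\end{proof}

\begin{proof}[Proof of Theorem C]
The variety $X$ defined by $x^2+P(t)yz=p(t)$ is smooth. After diagonalising $yz$, it satisfies the hypotheses of Theorem B with $v_0$ the real place.

The geometric generic fibre has only constant units, Picard group $\Z$ and trivial Brauer group. So $\Br X_\eta/\Br\Q(t)$ has order at most $2$. The class $(y,p(t))$ is unramified on $X_\eta$. Along the fibre over a root of $p$, its residue is $y$, which is not a square even geometrically. Hence this class generates the quotient, and no class congruent to it modulo $\Br\Q(t)$ extends to $X$. Thus $\Br X$ comes from $\Br\Q(t)$. By Faddeev's exact sequence, $\Br X/\Br\Q$ is generated by
$$\alpha=\cores_{\Q(\theta)/\Q}(t-\theta,p(\theta)),$$
where $\theta$ is a root of $P$.

For large real $|t|$, the fibre has real points, and $\alpha$ takes the value $(t,\mathrm{Res}(P,p))$ on them. The resultant is negative, so the two signs of $t$ give the two possible invariants. Therefore $X(\A_\Q^{v_0})^\infty=X(\A_\Q^{v_0})$, and $X(\Q)$ is dense in this space.
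\end{proof}

\end{document}
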